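\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\M}{\mathscr{M}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\Lm}[1]{{}_{#1}\M}
\newcommand{\Bm}[2]{{}_{#1}\M_{#2}}
\newcommand{\dhom}[2]{[\![#1,#2]\!]}
\newcommand{\tL}{\mathbf{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\newcommand{\Flat}{\textup{\textbf{(Flat)}}}
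\newcommand{\WFlat}{\textup{\textbf{(WFlat)}}}
\newcommand{\QI}{\textup{\textbf{(QI)}}}

\begin{document}
\title[Tor and Ext over arbitrary monoids]{Tor and Ext over Arbitrary
Monoids in Monoidal Model Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewis and Mandell constructed the enriched Tor--Ext adjunction for
bimodules in a monoidal model category when the middle monoid is
semicofibrant. We give a necessary and sufficient condition for this
hypothesis to be superfluous. The condition holds in the standard
categories of spectra and of chain complexes, but not always. For
pointed or cartesian categories it is equivalent to Quillen invariance
of module categories.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a monoidal model category, with symmetric product $\wedge$,
unit $I$, and function objects $[-,-]$. For monoids $A$, $B$, $C$ in
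$\M$, the balanced product of bimodules
\[
\wedge_B\colon \Bm AB\times\Bm BC\to\Bm AC
\]
has a right adjoint in each variable, given by the function objects
${}^A[-,-]$ of left $A$-modules and $[-,-]^C$ of right $C$-modules.
Lewis and Mandell \cite[Theorem~1.7]{LM} proved that this structure
passes to homotopy categories when $B$ is \emph{semicofibrant}, meaning
that $[B,-]$ preserves fibrations and acyclic fibrations. The
hypothesis already excludes the ring $\mathbb Z/p$ in chain complexes
of abelian groups. One cannot evade it by resolving $B$, since doing so
can change the homotopy type of $A\wedge B^{\op}$, and with it the
homotopy category of bimodules. In this paper we determine exactly when
the hypothesis can be deleted.

Since our statements concern all monoids, we assume throughout that
\emph{for every monoid $R$, the category $\Lm R$ of left $R$-modules is
a closed model category with fibrations and weak equivalences created
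in $\M$}. This is the background hypothesis of
\cite[Theorem~1.7]{LM}, imposed for all triples of monoids; see
\cite[4.1]{SS00} for sufficient conditions. We do not assume cofibrant
generation, properness, or cofibrancy of the unit. As in \cite{LM},
derived functors are Kan extensions along localization, and ${}^A\dhom{-}{-}^C$
denotes the derived function object of $(A,C)$-bimodules.

\begin{definition}\label{defTE}
The triple $(A,B,C)$ has the \emph{Tor--Ext property} if the following
hold.
\begin{enumerate}
\item[(i)] The functor $\wedge_B$ preserves weak equivalences between
pairs of cofibrant bimodules. Its left derived functor
$\Tor_B({}_A-,-_C)$ therefore exists and is enriched over $\Ho\M$.
\item[(ii)] The right derived functors $\Ext_A(-_B,-_C)$ and
$\Ext_{C^{\op}}({}_B-,{}_A-)$ of
\[
{}^A[-,-]\colon \Bm AB^{\op}\times\Bm AC\to\Bm BC,\qquad
[-,-]^C\colon \Bm BC^{\op}\times\Bm AC\to\Bm AB
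\]
exist, are enriched over $\Ho\M$, and fit into enriched parametrized
adjunctions
\begin{align*}
{}^A\dhom{\Tor_B({}_AM,N_C)}{P}^C
&\iso{}^B\dhom{N}{\Ext_A(M_B,P_C)}^C\\
&\iso{}^A\dhom{M}{\Ext_{C^{\op}}({}_BN,{}_AP)}^B.
\end{align*}
\end{enumerate}
\end{definition}

This is what \cite[1.7(a),(b) and (1.9)]{LM} establishes for
semicofibrant $B$. We compare it with three conditions on $\M$.
\begin{description}
\item[\Flat] For every monoid $B$ and cofibrant left $B$-module $N$,
the functor $(-)\wedge_BN$ preserves weak equivalences.
\item[\WFlat] Let $B'\to B$ be a weak equivalence of monoids, $M'$ a
cofibrant right $B'$-module, $M$ a cofibrant right $B$-module, and
$M'\to M$ a weak equivalence of $B'$-modules. Then
$M'\wedge_{B'}N\to M\wedge_{B'}N$ is a weak equivalence for every
cofibrant left $B'$-module $N$.
\item[\QI] Every weak equivalence of monoids induces a Quillen
equivalence between the categories of left modules.
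\end{description}
The last is the \emph{Quillen invariance} of Schwede and Shipley
\cite[3.11]{SS03}, who showed that it follows from the first
\cite[4.3]{SS00}. The \emph{weak flatness} condition \WFlat\ lies
between the two. Our main result is the following.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item Every triple of monoids in $\M$ has the Tor--Ext property.
\item Every triple of the form $(I,B,I)$ has the Tor--Ext property.
\item $\M$ satisfies \WFlat.
\end{enumerate}
\end{theorem}

The condition \Flat\ is known for chain complexes and for the standard
categories of spectra and equivariant spectra; see \cite[\S8]{LM} for
references. In those categories, then, the Tor--Ext property holds with
no hypothesis on the monoids. For most $\M$ the criterion takes a more
familiar form. Write $*$ for the terminal object; there is a map
$*\to I$ whenever $\M$ is pointed or cartesian.

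\begin{theorem}\label{forms}
We always have \Flat\ $\Rightarrow$ \WFlat\ $\Rightarrow$ \QI.
\begin{enumerate}
\item If there is a map $*\to I$, then \ref{defTE}\textup{(i)} holds
for every triple, and \WFlat\ is equivalent to \QI.
\item If $\M$ is pointed, then all three conditions are equivalent.
\item If $\M$ is stable and cocomplete, then they hold if and only if
$(-)\wedge K$ preserves weak equivalences for every cofibrant $K$ in
$\M$.
\end{enumerate}
\end{theorem}

Part (b) is a converse to the theorem of Schwede and Shipley. The next
result shows that some condition is needed in Theorem~\ref{main}, and
that none of the parts of Theorem~\ref{forms} holds under only the
hypothesis of the part before it.

\begin{theorem}\label{counter}
Each of the following occurs in a monoidal model category that
satisfies our standing assumption and the monoid axiom, has cofibrant
unit, and has all objects fibrant.
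\begin{enumerate}
\item $\M$ is additive and combinatorial, and $(-)\wedge K$ preserves
weak equivalences for all cofibrant $K$, but for some commutative
monoid $B$ the functor $\Tor_B(B,-)$ has no right adjoint, even as an
ordinary functor.
\item \QI\ holds and \WFlat\ fails.
\item The unit is terminal, \WFlat\ holds, and \Flat\ fails.
\end{enumerate}
\end{theorem}

Semicofibrancy is used again in \cite[1.7(c), 1.11, 1.12]{LM}, to show
that the derived functors are compatible with forgetting actions and
are associative. These statements can fail even for chain complexes,
and we identify the obstruction. We omit the unit monoid from the
notation, and call $(A,B,C)$ \emph{independent} if the canonical map
\[
\Tor_B(A\wedge B,B\wedge C)\to A\wedge B\wedge C
\]
is an isomorphism in $\Ho\M$. Under \WFlat\ this holds when $A$ or $C$
is semicofibrant, or when smashing with one of them preserves weak
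equivalences (Lemma~\ref{indep}).

\begin{theorem}\label{compat}
Assume \WFlat, and let $A$, $B$, $C$, $D$ be monoids.
\begin{enumerate}
\item The comparison map $\Tor_B(M,N)\to\Tor_B({}_AM,N_C)$ in $\Ho\M$
is an isomorphism for all bimodules $M$, $N$ if and only if $(A,B,C)$
is independent.
\item The comparison map $\Ext_A(M_B,P_C)\to{}^A\dhom MP$ in $\Ho\M$ is
an isomorphism for all bimodules $M$, $P$ if and only if $(C,A,B)$ is
independent. In that case, whenever $M$ is semicofibrant as a left
$A$-module, $\Tor_B({}_AM,-_C)$ and $\Ext_A(M_B,-_C)$ are the derived
functors of the Quillen adjoints $M\wedge_B(-)$ and ${}^A[M,-]$.
\item The functor $L\wedge_BM\wedge_CN$ from
$\Bm AB\times\Bm BC\times\Bm CD$ to $\Bm AD$ has an enriched left
derived functor $\mathbf T$. Of the canonical maps
\[
\Tor_C({}_A\Tor_B({}_AL,M_C),N_D)\to\mathbf T(L,M,N)\leftarrow
\Tor_B({}_AL,\Tor_C({}_BM,N_D)_D),
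\]
the first is a natural isomorphism if and only if
$(D,A\wedge C^{\op},B)$ is independent, and the second if and only if
$(A,B\wedge D^{\op},C)$ is independent.
\end{enumerate}
\end{theorem}

Thus associativity needs only one of $B,D$ and one of $A,C$ to be
semicofibrant. It does need something: for chain complexes, with
$A=C=\mathbb Z$ and $B=D=L=M=N=\mathbb Z/p$, the two bracketings are
$\mathbb Z/p\otimes^{\tL}\mathbb Z/p$ and $\mathbb Z/p$.

\subsection*{Earlier work}
The closest result is \cite[Theorem~8.5]{LM}. It assumes \Flat, the
existence of semicofibrant replacements for monoids, and that $C$ is
semicofibrant. It makes $\Tor$ a left adjoint in its second variable,
and also in its first if $A$ or $B$ is semicofibrant, but does not
identify the adjoints as derived functors. Lewis and Mandell caution
there that the adjoint will not in general be the right derived functor
of the function object. Theorem~\ref{main} shows that it always is, in
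the sense of Kan extensions. What fails is that it can be computed with
fibrant approximations: $\operatorname{Hom}(\mathbb Z/p,-)$ does not
preserve quasi-isomorphisms.

For chain complexes, Hom can be derived without flatness assumptions by
means of homotopically injective resolutions; see \cite{NS,Saorin}.
Shulman \cite{Shulman} derives enriched two-variable adjunctions when
suitable resolutions are given for the functors involved. We have no
resolutions adapted to ${}^A[-,-]$, and instead construct the adjoint
first. That such an adjoint is a derived functor is, for ordinary
functors of one variable, a theorem of Rodr\'iguez Gonz\'alez
\cite{RG}, converse to one of Maltsiniotis \cite{Mal}.
Section~\ref{secbi} proves the enriched parametrized version. We also
borrow the device of lifting an action along an acyclic fibration by a
pullback of endomorphism objects, as in Berger and Moerdijk
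\cite[3.5]{BM}.

\section{Enriched homotopy categories of modules}\label{secrev}

This section collects what we use from \cite{LM} and proves a test for
natural isomorphisms. Statement numbers refer to the arXiv version of
that paper.

For an enriched model category $\cC$ over $\M$, let $\lambda_*\cC$ be
the $\Ho\M$-enriched category obtained by regarding its function
objects as objects of $\Ho\M$. Choose acyclic fibrations
$q\colon QX\to X$ with $QX$ cofibrant, and with $q$ the identity for
cofibrant $X$. Fix a cofibrant approximation $I_c\to I$. A left
$R$-module $X$ is \emph{semicofibrant} if ${}^R[X,-]$ preserves
fibrations and acyclic fibrations.

\begin{proposition}[Lewis--Mandell]\label{facts}\leavevmode
\begin{enumerate}
\item \textup{\cite[3.9, 3.10, 4.2, 4.6]{LM}} Each $\Lm R$ is an
enriched model category, and $\Ho\Lm R$ is enriched, tensored, and
cotensored over $\Ho\M$. For any enriched model category $\cC$,
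localization is an enriched functor
$\gamma\colon\lambda_*\cC\to\Ho\cC$, and it is an isomorphism on
function objects from cofibrant to fibrant objects. Moreover $Q$ is an
enriched endofunctor of $\lambda_*\cC$ and $q$ is enriched natural.
\item \textup{\cite[4.7, 4.9, 5.3]{LM}} An enriched functor $\Phi$ of
one or more variables that preserves weak equivalences between tuples
of cofibrant objects has an enriched left derived functor $\tL\Phi$,
computed by applying $Q$ in each variable. An enriched Quillen
adjunction induces an enriched adjunction of homotopy categories.
\item \textup{\cite[1.3, 6.3, 6.4]{LM}} Cofibrant $R$-modules and $R$
itself are semicofibrant, as is the target of a cofibration with
semicofibrant source. If $X$ is semicofibrant, then $X\wedge I_c$ is
cofibrant, $X\wedge I_c\to X$ is a weak equivalence, and
${}^R[X,P]\iso{}^R\dhom XP$ in $\Ho\M$ for fibrant $P$.
\end{enumerate}
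\end{proposition}

It follows from (b) that enriched natural transformations pass to
derived functors. It also follows that
$\tL\Psi\circ\tL\Phi\iso\tL(\Psi\Phi)$ as enriched functors, provided
that $\Phi$ preserves cofibrant objects or $\Psi$ preserves all weak
equivalences. Retracts of semicofibrant modules are clearly
semicofibrant.

We say that an object $X$ of $\M$ \emph{absorbs $I_c$} if
$X\wedge I_c\to X$ is a weak equivalence. By (c), this is true of every
monoid, of every semicofibrant module over any monoid, and of their
retracts in $\M$.

Write $U$ for the forgetful functor to $\M$. A map of monoids
$f\colon R'\to R$ gives an enriched Quillen adjunction between
$f_!=R\wedge_{R'}(-)$ and restriction $f^*$. Both $U$ and $f^*$
preserve and reflect weak equivalences, and we use the same names for
the induced functors on homotopy categories. In particular,
$(f_!,f^*)$ is a Quillen equivalence if and only if $N\to f^*f_!N$ is a
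weak equivalence for all cofibrant $N$. In that case $\tL f_!$ and
$f^*$ are inverse enriched equivalences.

\begin{lemma}\label{detect}
Let $F,G\colon\Ho\Lm R\to\cH$ be $\Ho\M$-enriched left adjoints. An
enriched natural transformation $\tau\colon F\to G$ is an isomorphism
if $\tau_R$ is.
\end{lemma}

\begin{proof}
Let $\tau'\colon G'\to F'$ be the conjugate transformation of right
adjoints. For $P$ in $\cH$, the enriched adjunctions identify
${}^R\dhom{R}{\tau'_P}$ with the map of function objects induced by
$\tau_R$, which is invertible. By Proposition~\ref{facts}(c),
${}^R\dhom R-\iso U$, and $U$ reflects isomorphisms. Hence $\tau'$ is
invertible, and so is $\tau$.
\end{proof}

\section{Right derived bifunctors from adjoints}\label{secbi}

The following theorem reduces \ref{defTE}(ii) to the existence of right
adjoints for $\Tor$. We use the calculus of enriched natural and
extranatural transformations of \cite[\S\S1.7--1.11]{Kelly}.

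\begin{theorem}\label{adjder}
Let $\Phi\colon\cC\wedge\cD\to\cE$ and
$\Theta\colon\cC^{\op}\wedge\cE\to\cD$ form an enriched parametrized
adjunction of enriched model categories. Suppose that $\Phi$ preserves
weak equivalences between pairs of cofibrant objects, and that
$\tL\Phi(C,-)$ has an enriched right adjoint for each cofibrant $C$.
Then the right derived functor of $\Theta$ exists, is enriched, and is
an enriched parametrized right adjoint of $\tL\Phi$.
\end{theorem}

\begin{proof}
We suppress $\gamma$ from the notation. Let
$\phi\colon\tL\Phi\to\Phi$ be the universal transformation. The right
adjoints of the functors $\tL\Phi(C,-)$ assemble to an enriched
bifunctor $E$ that is parametrized right adjoint to $\tL\Phi$
\cite[\S1.10]{Kelly}. Let $\eta,\varepsilon$ be the unit and counit for
$(\Phi,\Theta)$, and $\bar\eta$ the unit for $(\tL\Phi,E)$. Define an
enriched natural transformation $\psi\colon\Theta\to E$ as the adjoint
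of
\[
\tL\Phi(C,\Theta(C,P))\xrightarrow{\phi}\Phi(C,\Theta(C,P))
\xrightarrow{\varepsilon}P.
\]
Then
\begin{equation}\label{mate}
\psi_{C,\Phi(C,D)}\circ\eta_{C,D}=E(C,\phi)\circ\bar\eta_{C,D},
\end{equation}
because both sides are adjoint to $\phi$. We must show that
$\psi^*\colon\Nat(E,H)\to\Nat(\Theta,H)$ is bijective for every
enriched bifunctor $H$ from $\Ho\cC^{\op},\Ho\cE$ to $\Ho\cD$, and
likewise for ordinary bifunctors and ordinary natural transformations.

For $\Psi=\Phi$ or $\tL\Phi$, let $\mathcal N(\Psi)$ consist of the
families of maps
\[
\beta_{C,D}\colon D\to H(C,\Psi(C,D))
\]
in $\Ho\cD$ that are enriched natural for $D$ in $\lambda_*\cD$ and
enriched extranatural for $C$ in $\lambda_*\cC$. The rule
$\alpha\mapsto\alpha\circ\eta$ is a bijection
$\Nat(\Theta,H)\to\mathcal N(\Phi)$, with inverse
$\beta\mapsto H(C,\varepsilon)\circ\beta_{C,\Theta(C,P)}$. In the same
way $\bar\eta$ gives a bijection $\Nat(E,H)\to\mathcal N(\tL\Phi)$.
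Here we use that, for functors defined on homotopy categories,
(extra)naturality can be tested after composing with $\gamma$. Indeed,
the test gives the required equation for cofibrant--fibrant objects by
Proposition~\ref{facts}(a), and it allows us to transport that equation
along weak equivalences. By \eqref{mate}, the two bijections carry
$\psi^*$ to
\[
\phi_*\colon\mathcal N(\tL\Phi)\to\mathcal N(\Phi).
\]

Let $\mathcal N_c(\Psi)$ be defined like $\mathcal N(\Psi)$, but using
the full subcategories of cofibrant objects. Naturality and
extranaturality with respect to $q$ force
\[
\beta_{C,D}=H(q_C,1)^{-1}\circ H(1,\Psi(q_C,q_D))\circ
\beta_{QC,QD}\circ q_D^{-1}.
\]
Conversely, since $Q$ and $q$ are enriched, this formula extends any
member of $\mathcal N_c(\Psi)$ to a member of $\mathcal N(\Psi)$. So
restriction $\mathcal N(\Psi)\to\mathcal N_c(\Psi)$ is bijective. As
$\phi$ is invertible on pairs of cofibrant objects, $\phi_*$ is
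bijective.

For ordinary $H$, run the same argument with $\cC,\cD,\cE$ in place of
$\lambda_*\cC,\lambda_*\cD,\lambda_*\cE$. Now $Q$ need not be a
functor. But to check the extended family against a map $g$, we need
only some map $Qg$ with $q\circ Qg=g\circ q$, and this exists by
lifting.
\end{proof}

\section{Derivable bimodules}\label{secder}

We now construct right adjoints one bimodule at a time. For an
$(S,R)$-bimodule $X$, write
\[
F_X=X\wedge_R(-)\colon\Lm R\to\Lm S.
\]
Right $R$-modules are the case $S=I$.

\begin{definition}
The bimodule $X$ is \emph{derivable} if
\begin{enumerate}
\item[(D1)] $X$ absorbs $I_c$;
\item[(D2)] $F_X$ preserves weak equivalences between cofibrant
modules; and
\item[(D3)] $\tL F_X$ has an enriched right adjoint.
\end{enumerate}
\end{definition}

If $X$ is semicofibrant as a left $S$-module, then $F_X$ is left
Quillen and $X$ is derivable. For a map of monoids $f\colon R'\to R$ we
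have $F_{f^*X}\iso F_X\circ f_!$, so each of the three conditions passes
from $X$ to $f^*X$. Under (D1) and (D2) we have
$\tL F_X(R)\iso X\wedge I_c\iso X$, naturally in $X$.
Lemma~\ref{detect} therefore gives the following.

\begin{lemma}\label{compare}
If $u\colon X'\to X$ is a weak equivalence of derivable
$(S,R)$-bimodules, then $u\wedge_RN$ is a weak equivalence for all
cofibrant $N$. \qed
\end{lemma}

We cannot in general make a bimodule semicofibrant on the left while
keeping its right action. We can do so if we allow the monoid acting on
the right to change.

\begin{lemma}\label{resolve}
Let $X$ be an $(S,R)$-bimodule and $u\colon X'\to X$ an acyclic
fibration of left $S$-modules with $X'$ semicofibrant. There is a weak
equivalence of monoids $f\colon R'\to R$ and an $(S,R')$-bimodule
structure on $X'$ making $u\colon X'\to f^*X$ a map of bimodules.
\end{lemma}

\begin{proof}
The right action is a map of monoids $R^{\op}\to{}^S[X,X]$. Let
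$(R')^{\op}$ be the pullback of
\[
R^{\op}\to{}^S[X,X]\xrightarrow{u^*}{}^S[X',X]
\xleftarrow{u_*}{}^S[X',X'].
\]
The pullback of $u^*$ and $u_*$ is the endomorphism monoid of $u$ in
the enriched arrow category of $\Lm S$. So $(R')^{\op}$ is a pullback
of monoids, and its map to ${}^S[X',X']$ gives the required action. As
$X'$ is semicofibrant, $u_*$ is an acyclic fibration, and hence so is
$f$.
\end{proof}

We call $(f,u)$ a \emph{resolution} of $X$. When $X$ satisfies (D2), a
resolution induces an enriched natural transformation
\[
u_*\colon\tL F_{X'}\to\tL F_{f^*X}\iso\tL F_X\circ\tL f_!.
\]

\begin{lemma}\label{split}
Assume \QI, and let $X$ satisfy \textup{(D1)} and \textup{(D2)}. If for
some resolution the transformation $u_*$ has an enriched natural
section, then $X$ is derivable.
\end{lemma}

\begin{proof}
Let $s$ be the section. At the object $R'$ the map $u_*$ is isomorphic
to $u$, and so is invertible. Hence $s\circ u_*$ is an enriched
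endomorphism of the enriched left adjoint $\tL F_{X'}$ that is the
identity at $R'$. By Lemma~\ref{detect} it is invertible, and therefore
so is $u_*$. By \QI, $\tL F_X\iso\tL F_{X'}\circ f^*$, which is an
enriched equivalence followed by an enriched left adjoint.
\end{proof}

We have two ways of producing the section. The first uses weak
flatness.

\begin{lemma}\label{wfqi}
\WFlat\ implies \QI.
\end{lemma}

\begin{proof}
Let $f\colon B'\to B$ be a weak equivalence of monoids. Then
$B'\wedge I_c\to B\wedge I_c$ is a weak equivalence of the kind
considered in \WFlat. So $N\wedge I_c\to f_!N\wedge I_c$ is a weak
equivalence for cofibrant $N$. Both $N$ and $f_!N$ absorb $I_c$, so
$N\to f^*f_!N$ is a weak equivalence.
\end{proof}

\begin{proposition}\label{wfder}
$\M$ satisfies \WFlat\ if and only if every cofibrant right module over
every monoid is derivable.
\end{proposition}

\begin{proof}
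Suppose that cofibrant right modules are derivable. In the situation of
\WFlat, the $B'$-modules $M'$ and $M$ are then both derivable, and
Lemma~\ref{compare} applies.

Conversely, assume \WFlat\ and let $M$ be a cofibrant right $B$-module.
It satisfies (D1). It satisfies (D2) by \WFlat\ for the identity map of
$B^{\op}$. Choose a resolution $f\colon B'\to B$, $u\colon M'\to M$,
and a cofibrant approximation $v\colon M''\to M'$ of right
$B'$-modules. Then $M''$ also satisfies (D2), and the composite
\[
\tL F_{M''}\xrightarrow{v_*}\tL F_{M'}\xrightarrow{u_*}\tL F_{f^*M}
\]
is invertible by \WFlat. Thus $v_*(u_*v_*)^{-1}$ is a section of $u_*$,
and Lemmas~\ref{wfqi} and~\ref{split} show that $M$ is derivable.
\end{proof}

\begin{proposition}\label{lift}
Assume \WFlat.
\begin{enumerate}
\item Every monoid $R$ is derivable as a right $R$-module.
\item A bimodule is derivable if its underlying right module is.
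\item For every map of monoids $g\colon S\to R$, the functor
$g^*\colon\Ho\Lm R\to\Ho\Lm S$ is an enriched left adjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $F_R=U$, and $F_{R\wedge I_c}\to F_R$ is a weak equivalence on
cofibrant modules. So (a) follows from Proposition~\ref{wfder}.

For (b), let $X$ be an $(S,R)$-bimodule that is derivable as a right
module. It satisfies (D1) and (D2) as a bimodule. Choose a resolution
$(f,u)$ of the bimodule $X$. By (a), $U\circ\tL F_{X'}$ is an enriched
left adjoint, so $X'$ is derivable as a right $R'$-module. The same is
true of $f^*X$. By Lemma~\ref{compare}, $Uu_*$ is invertible. Hence
$u_*$ is invertible, and Lemma~\ref{split} applies.

Part (c) is (b) for the $(S,R)$-bimodule $R$.
\end{proof}

The second way of producing a section uses only Quillen invariance.

\begin{lemma}\label{retract}
Assume \QI. If a right $E$-module $W$ is a retract of $E$, then it is
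derivable.
\end{lemma}

\begin{proof}
Let $i\colon W\to E$ and $p\colon E\to W$ satisfy $pi=1$. Conditions
(D1) and (D2) pass from $E$ to its retracts. Factor the map $I\to W$
corresponding to $p$ as a cofibration $I\to W'$ followed by an acyclic
fibration $u\colon W'\to W$ in $\M$. Then $W'$ is semicofibrant in
$\M$, and Lemma~\ref{resolve} gives $f\colon E'\to E$. The map
$I\to W'$ extends to a map of right $E'$-modules $p'\colon E'\to W'$
with $up'=pf$. By \QI, the transformation
$f_*\colon\tL F_{E'}\to\tL F_{f^*E}$ is invertible. Now
\[
u_*\circ(p'_*\circ f_*^{-1}\circ i_*)=p_*\circ i_*=1,
\]
and we apply Lemma~\ref{split}.
\end{proof}

\begin{proposition}\label{endo}
Let $X$ be a right $R$-module for which there exist maps $I\to X$ and
$X\to I$ in $\M$. Then $X$ satisfies \textup{(D1)} and \textup{(D2)}.
If \QI\ holds, then $X$ is derivable.
\end{proposition}

\begin{proof}
Both $X$ and $I$ are retracts in $\M$ of $W=X\times I$. Put
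$E=[W,W]^{\op}$. Since $I$ is a retract of $W$, the right $E$-module
$W=[I,W]$ is a retract of $E$. In particular $X$ is a retract of $E$ in
$\M$, which gives (D1).

The object $Y=[W,X]$ is an $(E,R)$-bimodule, with $E$ acting by
precomposition and $R$ acting on $X$. Since $X$ is a retract of $W$,
the left $E$-module $Y$ is a retract of $E$. It is therefore
semicofibrant, and $F_Y$ is left Quillen.

Evaluation $W\wedge_E[W,V]\to V$ is natural in the object $V$ of $\M$
and invertible for $V=W$. It is therefore invertible for $V=X$, where
it is a map of right $R$-modules. Thus $F_X\iso F_W\circ F_Y$. The
functor $F_W$ is a retract of $U$ and so preserves weak equivalences,
which gives (D2). Under \QI, Lemma~\ref{retract} gives (D3).
\end{proof}

\section{Proofs of the main results}\label{secproofs}

We prove Theorems~\ref{main} and~\ref{forms} using two ways of
rewriting a balanced product. For the first, fix $A$, $B$, $C$ and put
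\[
S=A\wedge C^{\op},\qquad R=B\wedge C^{\op},\qquad
T=A^{\op}\wedge B\wedge C^{\op}.
\]
Let $\iota\colon R\to T$ be the evident map. For an $(A,B)$-bimodule
$M$, the object $X=M\wedge C^{\op}$ is an $(S,R)$-bimodule, and $F_X$ is
the functor $M\wedge_B(-)\colon\Bm BC\to\Bm AC$. We may also regard $X$
as a right $T$-module $X_T$, namely the extension of scalars of $M$
along $A^{\op}\wedge B\to T$. The underlying right $R$-module of $X$ is
$\iota^*X_T$, and so
\begin{equation}\label{reduce}
M\wedge_BN\iso X_T\wedge_T\iota_!N
\end{equation}
in $\M$. The functors $M\mapsto X_T$ and $\iota_!$ are left Quillen.
Therefore \ref{defTE}(i) for $(I,T,I)$ implies \ref{defTE}(i) for
$(A,B,C)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Trivially (a) implies (b). Under (b), every cofibrant right module is
derivable, so (c) follows from Proposition~\ref{wfder}.

Assume (c). Applying \WFlat\ to the identity maps of $T$ and $T^{\op}$
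gives \ref{defTE}(i) for $(I,T,I)$, and hence for $(A,B,C)$. If $M$ is
a cofibrant $(A,B)$-bimodule, then $X_T$ is cofibrant, and so derivable
by Proposition~\ref{wfder}. Hence $\iota^*X_T$ is derivable, and by
Proposition~\ref{lift}(b) so is the bimodule $X$. This says that
$\Tor_B({}_AM,-_C)$ has an enriched right adjoint.
Theorem~\ref{adjder} now provides $\Ext_A$ and the first adjunction of
\ref{defTE}(ii). The second is the first for the triple
$(C^{\op},B^{\op},A^{\op})$.
\end{proof}

The second rewriting uses the external product
$\Lm{R_1}\times\Lm{R_2}\to\Lm{R_1\wedge R_2}$. For a cofibrant
$R_1$-module $M$, the functor $M\wedge(-)$ is left Quillen, since its
right adjoint is ${}^{R_1}[M,-]$. The same holds in the other variable.

\begin{proposition}\label{diag}
Regard $\Delta=A\wedge B\wedge C$ as an $(A\wedge C^{\op},V)$-bimodule,
where $V=A\wedge B^{\op}\wedge B\wedge C^{\op}$. If $\Delta$ satisfies
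\textup{(D2)}, then $(A,B,C)$ satisfies \ref{defTE}\textup{(i)}. If
$\Delta$ is derivable, then $(A,B,C)$ has the Tor--Ext property.
\end{proposition}

\begin{proof}
We have $M\wedge_BN\iso\Delta\wedge_V(M\wedge N)$. So when one variable
is fixed at a cofibrant object, $\wedge_B$ is a left Quillen functor
followed by $F_\Delta$. This gives the first claim, and the second
follows from Theorem~\ref{adjder} in each variable.
\end{proof}

This proposition requires no flatness condition on $\M$. If $B$ is
semicofibrant, then so is the left $A\wedge C^{\op}$-module $\Delta$,
and we recover \cite[1.7(a),(b)]{LM} under our standing assumption.

\begin{proof}[Proof of Theorem~\ref{forms}]
Clearly \Flat\ implies \WFlat, which implies \QI\ by Lemma~\ref{wfqi}.

(a) Every monoid $B$ admits maps $I\to B$ and $B\to *\to I$. Thus
Proposition~\ref{endo} applies to the right $B^{\op}\wedge B$-module
$B$. By Proposition~\ref{diag}, \ref{defTE}(i) holds for all triples
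$(I,B,I)$, and so for all triples by \eqref{reduce}. Under \QI, the
same two propositions give the Tor--Ext property for all $(I,B,I)$, and
\WFlat\ follows from Theorem~\ref{main}.

(b) In a pointed category Proposition~\ref{endo} applies to every right
module. Under \QI\ all right modules are therefore derivable, and
\Flat\ follows from Lemma~\ref{compare}.

(c) The stated condition is \Flat\ for the monoid $I$, so it is
necessary. We assume it and prove \QI. The loop functor of $\Ho\Lm R$
is the cotensor with the invertible object $\Sigma I$ of $\Ho\M$, so
$\Lm R$ is stable. The derived functors of Quillen adjunctions between
module categories are then exact \cite[\S6.4, \S7.1]{Hovey}.

First we show that $U\colon\Ho\Lm R\to\Ho\M$ preserves coproducts. A
family $(N_j)$ of cofibrant modules is a retract of the constant family
with value $N=\coprod N_j$, so it suffices to treat the latter. Let
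$N'\to UN$ be a cofibrant approximation in $\M$ and put
$K=\coprod_jI_c$. In the square
\[
\begin{array}{ccc}
N'\wedge K&\longrightarrow&N\wedge K\\
\downarrow&&\downarrow\\
\coprod_jN'&\longrightarrow&\coprod_jN
\end{array}
\]
the top map is a weak equivalence by hypothesis. The vertical maps are
coproducts of weak equivalences between cofibrant objects, in $\M$ and
in $\Lm R$ respectively. So the bottom map is a weak equivalence, as
required. Since $U$ reflects isomorphisms, all restriction functors
preserve coproducts too.

Next we show that $\Ho\Lm R$ is generated, as a triangulated category
with coproducts, by the modules $R\wedge K$ with $K$ cofibrant. Start
with a cofibrant module $N_0$. Given $N_j$, choose a cofibrant
approximation $K_j\to UN_j$ and a cofibration $K_j\to CK_j$ with $CK_j$
weakly contractible. Put
\[
N_{j+1}=N_j\cup_{R\wedge K_j}(R\wedge CK_j).
\]
Each map $UN_j\to UN_{j+1}$ is zero in $\Ho\M$. The colimit $N_\infty$
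is the telescope of the $N_j$, and $U$ preserves telescopes, so
$N_\infty$ is weakly contractible. Thus $\Sigma N_0\iso N_\infty/N_0$.
The latter is the telescope of the $N_j/N_0$, which are finite
extensions of the modules $R\wedge(CK_j/K_j)$.

Finally, let $f\colon R'\to R$ be a weak equivalence of monoids. The
objects at which the unit $1\to f^*\tL f_!$ is invertible form a
triangulated subcategory closed under coproducts. It contains each
$R'\wedge K$ by hypothesis, and so is all of $\Ho\Lm{R'}$.
\end{proof}

\section{Forgetful functors and associativity}

This section proves Theorem~\ref{compat}, and we assume \WFlat\
throughout. By Theorem~\ref{main} and Proposition~\ref{lift}(c), $\Tor$
in each variable and all restriction functors are enriched left
adjoints. So Lemma~\ref{detect} applies to their composites.

\begin{lemma}\label{indep}
Let $Z\to B\wedge C$ be a cofibrant approximation of left $B$-modules.
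Then $(A,B,C)$ is independent if and only if
$A\wedge Z\to A\wedge B\wedge C$ is a weak equivalence. This holds if
$A$ or $C$ is semicofibrant, or if $A\wedge(-)$ or $C\wedge(-)$
preserves weak equivalences.
\end{lemma}

\begin{proof}
The right $B$-module $A\wedge B$ is a restriction of a free module of
rank one, and so is derivable by Proposition~\ref{lift}(a). Applying
Lemma~\ref{compare} to a cofibrant approximation of it gives
$\Tor_B(A\wedge B,B\wedge C)\iso A\wedge Z$. This proves the first
claim.

The condition is clear if $A\wedge(-)$ preserves weak equivalences. If
$C$ is semicofibrant, take $Z=B\wedge C\wedge I_c$ and use that the
monoid $A\wedge B\wedge C$ absorbs $I_c$. The other two cases follow
because $(A,B,C)$ is independent exactly when
$(C^{\op},B^{\op},A^{\op})$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compat}]
(a) The comparison map comes from the universal property of
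$\Tor_B(-,-)$. In each variable it is an enriched transformation of
enriched left adjoints. By Lemma~\ref{detect}, used twice, it is
invertible if and only if it is so at $M=A\wedge B$, $N=B\wedge C$.
There it is the map defining independence.

(b) Let $M$ be a cofibrant bimodule and $z\colon Z\to M$ a cofibrant
approximation of left $A$-modules. Taking $N=B\wedge C$ in
\ref{defTE}(ii), and using extension of scalars, we get
\[
U\Ext_A(M_B,P_C)\iso{}^A\dhom{M\wedge C}{P}^C,\qquad
{}^A\dhom MP\iso{}^A\dhom{Z\wedge C}{P}^C.
\]
The comparison map is the one induced by $z\wedge C$. By the Yoneda
lemma it is invertible for all $P$ if and only if $z\wedge C$ is a weak
equivalence. Now $z\wedge C$ is the value at $M$ of an enriched
transformation of enriched left adjoints $\Ho\Bm AB\to\Ho\M$. Its source
forgets the $B$-action before deriving $(-)\wedge C$, and its target
forgets it afterwards. By Lemma~\ref{detect} it is invertible if and
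only if it is so at $A\wedge B$. By Lemma~\ref{indep} this means that
$(C,A,B)$ is independent.

Suppose that this holds, and let $M$ be a bimodule that is
semicofibrant over $A$. Take a cofibrant approximation $Z\to QM$ of left
$A$-modules. We have just seen that $Z\wedge C\to QM\wedge C$ is a weak
equivalence. The map $Z\wedge I_c\to M\wedge I_c$ is a weak equivalence
of cofibrant $A$-modules, and so remains one after extension of scalars
to $A\wedge C^{\op}$. Both $Z\wedge C$ and $M\wedge C$ are semicofibrant
over $A\wedge C^{\op}$ and so absorb $I_c$. Hence
$Z\wedge C\to M\wedge C$ is a weak equivalence. It follows that
$QM\wedge C^{\op}\to M\wedge C^{\op}$ is a weak equivalence of derivable
$(A\wedge C^{\op},B\wedge C^{\op})$-bimodules. Lemma~\ref{compare}
identifies $\Tor_B({}_AM,-_C)$ with the derived functor of
$M\wedge_B(-)$, and the right adjoints then agree.

(c) We have
\[
L\wedge_BM\wedge_CN\iso(L\wedge N)\wedge_{B\wedge C^{\op}}M,
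\]
where $L\wedge N$ is an $(A\wedge D^{\op},B\wedge C^{\op})$-bimodule. By
Theorem~\ref{main} and the properties of the external product, this
functor preserves weak equivalences between triples of cofibrant
objects, and its derived functor $\mathbf T$ is an enriched left
adjoint in each variable. The two maps come from the universal property
of $\mathbf T$. By Lemma~\ref{detect}, each is invertible if and only
if it is so at $L=A\wedge B$, $M=B\wedge C$, $N=C\wedge D$. There they
are isomorphic to
\[
Z\wedge D\to A\wedge B\wedge C\wedge D\leftarrow A\wedge Z',
\]
where $Z\to A\wedge B\wedge C$ is a cofibrant approximation over
$A\wedge C^{\op}$ and $Z'\to B\wedge C\wedge D$ is one over
$B\wedge D^{\op}$. Lemma~\ref{indep} completes the proof.
\end{proof}

\section{Counterexamples}

We prove Theorem~\ref{counter} by three constructions of the same type.
Take a category with finite limits and colimits, and a class $\mathcal W$ of
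maps that contains the isomorphisms, is closed under retracts, and
satisfies two out of three. Call a map a cofibration if it has the left
lifting property with respect to $\mathcal W$. Suppose that every map is
a cofibration followed by a map in $\mathcal W$. A cofibration in
$\mathcal W$ lifts against itself and so is an isomorphism. We therefore
obtain a model structure with weak equivalences $\mathcal W$ in which
every map is a fibration.

In such a model category the monoid axiom and the acyclic half of the
pushout product axiom are automatic. Every object is a path object for
itself, so maps out of a cofibrant object are the same in the category
and in its homotopy category.

\begin{proof}[Proof of Theorem~\ref{counter}\textup{(a)}]
Let $k$ be a field and $G$ an infinite cyclic group with generator $g$.
Let $\M$ be the category of $k$-linear representations of $G$, with the
product $\otimes_k$. Let $\mathcal W$ consist of the maps that are
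bijective on $G$-invariants.

For any monoid $R$, a map of $R$-modules lies in $\mathcal W$ if and only
if it has the right lifting property with respect to $0\to R$ and
$R\to0$. The small object argument thus gives the model structures on
$\M$ and on all $\Lm R$. The pushout product axiom can be checked on the
generators: $0\to k$ is the unit for the pushout product, and the
pushout product of $k\to0$ with itself is an isomorphism. The cofibrant
objects of $\M$ are the trivial representations $K$, and
$(X\otimes K)^G=X^G\otimes K$. Taking invariants identifies $\Ho\M$ with
the category of vector spaces.

Let $B=k[a,b]/(a,b)^2$, with $ga=a$ and $gb=a+b$. The functor
$\Tor_B(B,-)$ is $N\mapsto N^G$. The module $B/aB$ is a pushout of
$B\to0$ along $a\colon B\to B$, so it is cofibrant, and it is the
cokernel of $a$ in $\Ho\Lm B$. But $B^G$ has basis $1,a$, while $G$ acts
trivially on $B/aB$. Hence
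\[
\dim B^G/aB^G=1,\qquad\dim(B/aB)^G=2.
\]
So $\Tor_B(B,-)$ does not preserve this cokernel, and has no right
adjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}\textup{(b)}]
Let $G=H\times K$, with $H$ and $K$ of order two. An object of $\M$ is a
$G$-set that is declared either \emph{marked} or \emph{unmarked},
subject to two rules: a marked set must have an $H$-fixed point, and a
set with a $G$-fixed point must be marked. Maps are $G$-maps, except
that there are no maps from a marked object to an unmarked one.

Limits and colimits are formed in $G$-sets. A limit is marked if all its
terms are marked and it has an $H$-fixed point. A colimit is marked if
some term is marked or it has a $G$-fixed point. Put
$s\wedge t=s\times_Gt$, marked if it has a $G$-fixed point, or if both
factors are nonempty and one is marked. This is a symmetric monoidal
product, whose unit is the unmarked set $G$. It is closed, with function
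objects as follows. If $t$ is empty or $r$ is marked, then $[t,r]$ is
the set of $G$-maps, marked whenever the rules allow. If $t$ is nonempty
and both are unmarked, it is the unmarked set of $G$-maps. If $t$ is
marked and $r$ is not, it is empty.

Call a map \emph{exceptional} if its source is unmarked and its target
is marked and has no $K$-fixed point. Let $\mathcal W$ consist of the
isomorphisms and the exceptional bijections. This class is closed under
retracts and satisfies two out of three. The cofibrations are exactly
the maps that are not exceptional, and an exceptional map factors as
required through the unmarked copy of its target. In particular,
unmarked objects are cofibrant.

To check the pushout product axiom, let $s\to t$ and $s'\to t'$ be
cofibrations, and suppose that $t\wedge t'$ is marked with no $K$-fixed
point. Then $t$ and $t'$ are nonempty, neither has a $K$-fixed point,
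and one of them, say $t$, is marked. So $s$ is marked, and hence so are
$s\wedge t'$ and the source of the pushout product. The pushout product
is therefore not exceptional.

A monoid in $\M$ is an ordinary monoid $b$ with a homomorphism from $G$
to its center, together with an allowed marking. If it is unmarked, its
modules are the $b$-sets with any allowed marking, and the description
of the model structure above applies to them unchanged. If it is marked,
its modules are the $b$-sets, with the nonempty ones necessarily marked.
Their weak equivalences are then the isomorphisms, and all of them are
cofibrant. So the standing assumption holds.

Up to isomorphism, a noninvertible weak equivalence of monoids is a map
$f\colon B'\to B$ from the unmarked to the marked copy of some $b$ with
$b^H\neq\emptyset$ and $b^K=\emptyset$. The functor $f_!$ marks each
nonempty module. An unmarked $B'$-module has no $K$-fixed point, since
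the product of such a point with an element of $b^H$ would be
$G$-fixed. Hence $N\to f^*f_!N$ is always in $\mathcal W$, and \QI\
holds.

To see that \WFlat\ fails, let $\Gamma$ be the free monoid on letters
$\sigma,\tau$. Let $b$ be the quotient of $G\times\Gamma$ in which $H$
acts trivially on the pairs whose word contains $\tau$. Let
$c=G\times\langle\sigma\rangle\subset b$. As a $(c,c)$-biset,
\[
b=c\amalg\coprod_w\,(G/H)\times\langle\sigma\rangle w\langle\sigma\rangle,
\]
where $w$ runs over the words that begin and end with $\tau$. Put
$m=G\times_cb$, with $\sigma$ acting on $G$ as the generator of $K$, and
$n=b\times_cG$, with $\sigma$ acting trivially on $G$. Each of $b$, $m$,
$n$ is a union of orbits of the types $G$ and $G/H$, with both
occurring, whereas
\[
y=m\times_bn=G/K\amalg\coprod_wG/H.
\]
Let $M'$ and $M$ be the unmarked and marked copies of $m$, and let $N$
be the unmarked copy of $n$. These satisfy the hypotheses of \WFlat\ for
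$B'\to B$. The map $M'\wedge_{B'}N\to M\wedge_{B'}N$ goes from the
unmarked to the marked copy of $y$. Since $y$ has a $K$-fixed point,
this map is not in $\mathcal W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}\textup{(c)}]
Let $\M=\{0,1,2,3,4\}$, with one map $x\to y$ when $x\geq y$, and put
\[
x\wedge y=\min(x+y,4),\qquad [y,z]=\max(z-y,0).
\]
The unit $0$ is terminal and is the only monoid. Let $\mathcal W$
consist of the identities and $2\to1$. The cofibrations are all maps
other than $x\to1$ with $x\geq2$, and these remaining maps factor
through $2$. The pushout product of cofibrations $x\to y$ and $x'\to y'$
has target $1$ only if, say, $y=1$ and $y'=0$. Then $x=1$, so its source
is also $1$. Hence $\M$ is a monoidal model category.

As $I$ is the only monoid, \WFlat\ follows from the pushout product
axiom. But smashing $2\to1$ with the cofibrant object $2$ gives
$4\to3$, which is not in $\mathcal W$.
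\end{proof}

\begin{thebibliography}{11}

\bibitem{BM}
C.~Berger and I.~Moerdijk.
Axiomatic homotopy theory for operads.
\emph{Comment. Math. Helv.}, 78:805--831, 2003.

\bibitem{Hovey}
M.~Hovey.
\emph{Model Categories}, volume~63 of \emph{Mathematical Surveys and
Monographs}. American Mathematical Society, 1999.

\bibitem{Kelly}
G.~M. Kelly.
\emph{Basic Concepts of Enriched Category Theory}.
Cambridge University Press, 1982.

\bibitem{LM}
L.~G. Lewis, Jr. and M.~A. Mandell.
Modules in monoidal model categories.
\emph{J. Pure Appl. Algebra}, 210:395--421, 2007. arXiv:math/0606275.

\bibitem{Mal}
G.~Maltsiniotis.
Le th\'eor\`eme de Quillen, d'adjonction des foncteurs d\'eriv\'es,
revisit\'e.
\emph{C. R. Math. Acad. Sci. Paris}, 344:549--552, 2007.

\bibitem{NS}
P.~Nicol\'as and M.~Saor\'in.
Classical derived functors as fully faithful embeddings.
arXiv:1403.4726.

\bibitem{RG}
B.~Rodr\'iguez Gonz\'alez.
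A derivability criterion based on the existence of adjunctions.
arXiv:1202.3359.

\bibitem{Saorin}
M.~Saor\'in.
Dg algebras with enough idempotents, their dg modules and their derived
categories. arXiv:1612.04719.

\bibitem{SS00}
S.~Schwede and B.~Shipley.
Algebras and modules in monoidal model categories.
\emph{Proc. London Math. Soc. (3)}, 80:491--511, 2000.

\bibitem{SS03}
S.~Schwede and B.~Shipley.
Equivalences of monoidal model categories.
\emph{Algebr. Geom. Topol.}, 3:287--334, 2003.

\bibitem{Shulman}
M.~Shulman.
Homotopy limits and colimits and enriched homotopy theory.
arXiv:math/0610194.

\end{thebibliography}

\end{document}
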